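\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\boldsymbol m}
\newcommand{\vep}{\varepsilon}
\newcommand{\wL}{L^{3,w}(\R^3)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the Choe--Wolf--Yang criterion]
{A short proof of the Choe--Wolf--Yang criterion for
$L^\infty(0,T;L^{3,w}(\mathbb{R}^3))$ solutions to the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choe, Wolf and Yang showed that a weak solution of the Navier--Stokes equations in $L^\infty(0,T;L^{3,w}(\mathbb{R}^3))$ is regular wherever one time slice is small in measure at one scale.
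We give a short proof of their theorem.
The earlier proofs quote a backward uniqueness theorem, which rests on two Carleman inequalities, and then appeal to unique continuation or spatial analyticity.
We replace these tools by a single weighted energy inequality, with an exponent quadratic in space, and prove it in full.
The solution is rescaled only once, and the only regularity result we quote is the classical criterion of Caffarelli--Kohn--Nirenberg.

\noindent{\bf keywords:} Navier--Stokes equations, weak Lebesgue space, backward uniqueness
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This paper concerns the incompressible Navier--Stokes equations
\begin{equation}
\label{E11}
(\partial_t-\Delta)u+(u\cdot\nabla)u+\nabla p=0,\qquad \divv u=0
\end{equation}
in $\R^3\times(0,T)$.
By a weak solution we mean a vector field
\[
u\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))
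\]
which satisfies \eqref{E11} in the sense of distributions for some distribution $p$.
Such solutions go back to Leray \cite{Leray}.
We always take the representative that is weakly continuous from $[0,T]$ into $L^2(\R^3)$, so that every time slice is defined.

Two results underlie what follows.
Caffarelli--Kohn--Nirenberg \cite{CKN} proved that a solution obeying the local energy inequality is regular wherever a scale invariant integral of $u$ and $p$ is small.
Escauriaza--Seregin--\v{S}ver\'ak \cite{ESS1,ESS2} proved that weak solutions in $L^\infty(0,T;L^3(\R^3))$ are regular, by applying backward uniqueness to the vorticity of a blow-up limit.
Choe--Wolf--Yang \cite{CWY} carried this method over to the weak Lebesgue space $\wL$, under the assumption
\begin{equation}
\label{E12}
\esssup_{0<t<T}\norm{u(t)}_{\wL}\le M
\end{equation}
with $M$ arbitrarily large.

\begin{nota}
The open ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$.
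For $z=(x,t)$ we write $Q(z,r)=B(x,r)\times(t-r^2,t)$.
Lebesgue measure is denoted by $\m$.
\end{nota}

Our purpose is to give a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem 1]{CWY}}]
\label{MR1}
Given $M>0$, one can find $\vep=\vep(M)\in(0,1/4)$ with the following property.
Let $u$ be a weak solution satisfying \eqref{E12}, let $z_0=(x_0,t_0)\in\R^3\times(0,T]$, and let $0<r\le\sqrt{t_0}$.
If
\begin{equation}
\label{E13}
r^{-3}\,\m\set{x\in B(x_0,r):|u(x,t_0)|>\vep/r}\le\vep,
\end{equation}
then $u\in L^\infty(Q(z_0,\vep r))$.
\end{thm}

The proof gives the bound $|u|\le C_0/\rho$ on the larger cylinder $Q(z_0,\rho/2)$, where $\rho=\vep^{1/4}r$ and $C_0$ is absolute.
The application made in \cite{CWY} then takes a few lines.
Call $z$ singular if $u$ is essentially unbounded in every cylinder $Q(z,r)$.

\begin{thm}[{\cite[Theorem 2]{CWY}}]
\label{MR2}
A weak solution satisfying \eqref{E12} has no more than $M^3\vep(M)^{-4}$ singular points at each time $t_0\in(0,T]$.
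\end{thm}

If $u(t_0)\in L^3(\R^3)$, then \eqref{E13} holds for small $r$ by Chebyshev's inequality.
Thus Theorem \ref{MR1} contains the regularity theorem of \cite{ESS2}, and its main difficulty is to show that a limit solution vanishing at the final time is trivial.

We recall how this has been handled.
The proof in \cite{CWY} takes two successive blow-up limits, using a local pressure projection and a regularity criterion without pressure.
It ends by quoting backward uniqueness and spatial analyticity.
Seregin \cite{Seregin} found a shorter argument, which also works locally and near a flat boundary.
It again takes two limits, and it ends by quoting the backward uniqueness and unique continuation argument of \cite{ESS2}.
The related criteria of Albritton--Barker \cite{AB} rest on that argument too.
The backward uniqueness theorem itself is proved with two Carleman inequalities: the first yields Gaussian decay, which is needed to apply the second.
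The quantitative theory of Tao \cite{Tao}, Barker--Prange \cite{BP} and Liu--Meng \cite{LM} also combines two different Carleman estimates.
Barker \cite{Barker} bounds the number of singular points at a first blow-up time by $O(M^{20})$ without backward uniqueness, but his argument does not give Theorem \ref{MR1}.

Here a single computation, Lemma \ref{L23}, takes the place of both Carleman inequalities, the Gaussian decay estimate, and the continuation step.
Its weight is
\[
\exp\big(\theta(t)(2Lx_1-|x|^2)+L^2\gamma(t)-t\big),\qquad L\to\infty.
\]
The weight is large only on a ball, so no decay of the solution is required.
When $\gamma(t)=0$, this ball lies in a half-space on which the limit solution is regular.
The bump $\gamma$ is supported in a short time interval during which the solution is regular everywhere.
It inflates the ball enough to cover any given point for large $L$, so no continuation is required afterwards.
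In addition, rescaling by $\vep^{1/4}r$ instead of $r$ removes the second blow-up, and the Riesz transforms suffice to control the pressure.
Apart from textbook analysis, we quote only the classical criterion stated in Lemma \ref{L21}.
As in \cite{CWY}, the number $\vep(M)$ is not explicit.

The scheme of compactness, regularity at spatial infinity, and uniqueness for the vorticity is that of \cite{ESS2,CWY}.
The $L^4$ interpolation and the use of level sets of finite measure come from \cite{CWY}, the duality in our local energy estimate is in the spirit of Guevara--Phuc \cite{GP}, and the count in Section \ref{S4} is taken from \cite{Seregin}.
The integrations by parts behind Lemma \ref{L23} are standard; compare \cite[Lemma 4.1]{Tao} and \cite[Lemma 4.1]{LM}.
Exponential time factors are classical in backward uniqueness, and a time factor vanishing at one end occurs in \cite{ESS1,ESS2}.
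Escauriaza--Kenig--Ponce--Vega used Gaussian weights on large balls inside a half-space \cite[Section 4]{EKPV1}, and time bumps in weights for Schr\"odinger equations \cite{EKPV2}.
Exponents proportional to $x^2-L^2$ appear in the work of Dard\'e--Ervedoza \cite{DE} on observability.
What appears to be new is the weight above and the proof of uniqueness in one step.

\section{Preliminaries}
\label{S2}

\begin{nota}
We write $A\lesssim B$ when $A\le CB$ with $C$ depending at most on Lebesgue exponents.
We put $J=(-2,0)$ and $dz=dx\,dt$.
The symbol $\nabla$ refers to the space variables.
\end{nota}

The space $L^{q,w}(\R^3)$ consists of the functions for which
\[
\norm{f}_{q,w}=\sup_{h>0}h\,\m\set{|f|>h}^{1/q}
\]
is finite.
In the formula $\int|f|^s=s\int_0^\infty h^{s-1}\m\set{|f|>h}\,dh$, split the integral at $h=R^{-3/q}\norm{f}_{q,w}$ or at $h=\norm{f}_{L^6}^2/\norm{f}_{3,w}$.
This gives, respectively,
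\begin{align}
\label{E21}
\norm{f}_{L^s(B_R)}&\lesssim R^{3/s-3/q}\norm{f}_{q,w}\qquad(1\le s<q),\\
\label{E22}
\norm{f}_{L^4}^4&\lesssim\norm{f}_{3,w}^2\norm{f}_{L^6}^2.
\end{align}
By \eqref{E21} and the mean value property, a harmonic function in $\wL$ is zero.

For a matrix field $F$ let $\Pi F=\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_jF_{ij}$.
This Calder\'on--Zygmund operator is bounded on $L^q$ for $1<q<\infty$, hence on $L^{3/2,w}$, and its kernel is $O(|x|^{-3})$.
Summing \eqref{E21} over dyadic shells gives $\int_{|y|>N}|F||y|^{-3}dy\lesssim N^{-2}\norm{F}_{3/2,w}$.
Therefore
\begin{equation}
\label{E23}
\norm{\Pi F}_{L^q(B_R)}\lesssim\norm{F}_{L^q(B_N)}+R^{3/q}N^{-2}\norm{F}_{3/2,w}
\qquad(N\ge2R).
\end{equation}

\begin{rem}
\label{R21}
The pressure of a weak solution may be taken to be $\Pi(u\otimes u)$.
To see this, note that $(\partial_t-\Delta)u+\divv(u\otimes u)+\nabla\Pi(u\otimes u)$ has zero curl and zero divergence.
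After integration against a test function of time, it is a harmonic field in $H^{-3}(\R^3)$, and so it vanishes.
\end{rem}

Rescaled solutions and their limits will belong to the following class.

\begin{defn}
A vector field $u$ on $\R^3\times J$ belongs to $\cS_M$ if $\norm{u(t)}_{3,w}\le M$ for almost every $t\in J$, if $\nabla u\in L^2(B_R\times J)$ for every $R$, and if \eqref{E11} holds in the sense of distributions with $p=\Pi(u\otimes u)$.
\end{defn}

\begin{rem}
\label{R22}
Let $u\in\cS_M$.
Using in turn \eqref{E21}, then \eqref{E22} with Sobolev's inequality, then \eqref{E23}, and finally the equation, we find
\begin{equation}
\label{E24}
\begin{gathered}
u\in L^\infty(J;L^2(B_R)),\qquad u\in L^4(B_R\times J),\\
p\in L^2(B_R\times J),\qquad \partial_tu\in L^2(J;H^{-1}(B_R)).
\end{gathered}
\end{equation}
These norms are bounded in terms of $M$, $R$ and $\norm{\nabla u}_{L^2(B_{2R}\times J)}$.
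It follows that $u\in C([-2,0];L^2_{\rm loc}(\R^3))$, and by Fatou's lemma $\norm{u(t)}_{3,w}\le M$ for every $t\in[-2,0]$.
It also follows that the equation may be tested with $\varphi u$ for any $\varphi\in C_c^\infty(\R^4)$, which yields
\begin{equation}
\label{E25}
\begin{split}
&\frac{d}{dt}\int|u|^2\varphi\,dx+2\int|\nabla u|^2\varphi\,dx\\
&\qquad=\int\Big(|u|^2(\partial_t+\Delta)\varphi+(|u|^2+2p)\,u\cdot\nabla\varphi\Big)dx.
\end{split}
\end{equation}
\end{rem}

A distributional solution $(u,p)$ in a cylinder is called suitable if $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$ there, and if the time integrated form of \eqref{E25} holds with $\le$ for all smooth $\varphi\ge0$ vanishing near the parabolic boundary.
Thus members of $\cS_M$ are suitable in every cylinder contained in $\R^3\times J$.
We use the criterion of Caffarelli--Kohn--Nirenberg in its usual form with derivative bounds.

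\begin{lem}[{\cite{CKN}; see \cite{NRS} and \cite[Lemma 2.2]{ESS2}}]
\label{L21}
There are absolute positive constants $\zeta,C_0,C_1,\dots$ such that, if $(u,p)$ is suitable in $Q(z_0,\rho)$ and
\[
Y(u;z_0,\rho):=\rho^{-2}\int_{Q(z_0,\rho)}\big(|u|^3+|p|^{3/2}\big)dz<\zeta,
\]
then for each $j\ge0$ the function $\nabla^ju$ is continuous on the closure of $Q(z_0,\rho/2)$ and is bounded there by $C_j\rho^{-1-j}$.
\end{lem}

The next lemma says that $\cS_M$ is compact.

\begin{lem}
\label{L22}
Every sequence in $\cS_M$ has a subsequence $u_k$ converging to some $u\in\cS_M$ in the following sense.
For every $R$,
\[
u_k\to u\ \text{ in }L^3(B_R\times J),\qquad p_k\to p\ \text{ in }L^{3/2}(B_R\times J),
\]
and $u_k(0)\to u(0)$ in the sense of distributions.
\end{lem}

\begin{proof}
Let $u$ be any member of $\cS_M$.
In \eqref{E25} take $\varphi=\eta(x)^2$ for $t\in J$, where $\eta\in C_c^\infty(B_{2R})$ equals $1$ on $B_R$.
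By \eqref{E21}, the functions $|u(t)|^2$ and $p(t)$ are bounded in $L^{6/5}(B_{2R})$ in terms of $M$ and $R$.
So the right side of \eqref{E25} is at most
\[
C+C\norm{\eta u}_{L^6}\le C+C\norm{\eta\nabla u}_{L^2}\le C+\norm{\eta\nabla u}_{L^2}^2,
\]
with constants depending only on $M$ and $R$.
Integrating over $J$, we get $\norm{\nabla u}_{L^2(B_R\times J)}\le C(M,R)$.
Hence the bounds \eqref{E24} are uniform on $\cS_M$.

By the Aubin--Lions and Arzel\`a--Ascoli theorems, a diagonal subsequence $u_k$ converges to some $u$ almost everywhere, in $L^2(B_R\times J)$, and in $C([-2,0];H^{-1}(B_R))$, for every $R$.
The $L^4$ bound gives convergence in $L^3(B_R\times J)$.
The limit inherits the gradient bound and, by Fatou's lemma, the bound $\norm{u(t)}_{3,w}\le M$.
Put $p=\Pi(u\otimes u)$ and apply \eqref{E23} to $F=u_k\otimes u_k-u\otimes u$:
\[
\limsup_{k\to\infty}\norm{p_k-p}_{L^{3/2}(B_R\times J)}\lesssim M^2R^2N^{-2}.
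\]
Letting $N\to\infty$ proves the convergence of the pressures.
We may now pass to the limit in \eqref{E11}, so $u\in\cS_M$.
\end{proof}

Our last lemma is the linear uniqueness statement described in the introduction.
It is proved in Appendix \ref{SA}, by integration by parts alone.

\begin{lem}
\label{L23}
Let $a\in\R$, let $I\subset(-1,0)$ be an open interval, and put
\[
D=\set{(x,t)\in\R^3\times(-1,0):x_1>a\ \text{ or }\ t\in I}.
\]
Suppose that $w:D\to\R^3$ and its weak derivatives $\nabla w$, $\nabla^2w$, $\partial_tw$, $\partial_t\nabla w$ are bounded, and that for some constant $K$
\begin{equation}
\label{E26}
|(\partial_t-\Delta)w|\le K(|w|+|\nabla w|)\quad\text{almost everywhere in }D.
\end{equation}
If $w(x,0)=0$ for $x_1>a$, then $w=0$ in $\R^3\times I$.
\end{lem}

\section{Proof of Theorem \ref{MR1}}
\label{S3}

The theorem will follow from Lemma \ref{L21} and a rescaling of the next statement.

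\begin{lem}
\label{L31}
Given $M>0$, there is $\delta\in(0,1/2]$ such that every $u\in\cS_M$ with
\begin{equation}
\label{E31}
\m\set{x\in B_{1/\delta}:|u(x,0)|>\delta}\le\delta
\end{equation}
satisfies $Y(u;0,1)<\zeta$.
\end{lem}

The proof is by contradiction and has four steps.

\begin{itemize}
\item[\textbf{Step 1)}]
Suppose that for each $k\ge2$ some $u_k\in\cS_M$ satisfies \eqref{E31} with $\delta=1/k$, while $Y(u_k;0,1)\ge\zeta$.
For $k\ge R$ we have
\[
\norm{u_k(0)}_{L^1(B_R)}\le k^{-1}\m(B_R)+k^{-1/2}\norm{u_k(0)}_{L^2(B_R)},
\]
which tends to zero by \eqref{E21}.
Lemma \ref{L22} therefore provides $u\in\cS_M$ with
\begin{equation}
\label{E32}
u(0)=0\ \text{ in }\R^3,\qquad Y(u;0,1)\ge\zeta.
\end{equation}

\item[\textbf{Step 2)}]
The limit $u$ is regular outside a ball.
Indeed, let $|x_k|\to\infty$.
For each $h>0$ the set $\set{|u|>h}\subset\R^3\times J$ has finite measure, so the translates $u(\cdot+x_k,\cdot)\in\cS_M$ tend to zero in measure on bounded sets.
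Their only possible limit in Lemma \ref{L22} is the zero solution, whose pressure is zero.
Consequently
\[
\int_{B(x,1)\times J}\big(|u|^3+|p|^{3/2}\big)dz\to0\qquad\text{as }|x|\to\infty.
\]
Choose $R$ so that $Y(u;(x,t),1)<\zeta$ whenever $|x|\ge R$ and $-1\le t\le0$.
By Lemma \ref{L21}, each $\nabla^ju$ is bounded and continuous on $\set{|x|\ge R}\times[-1,0]$.

\item[\textbf{Step 3)}]
The limit is also regular on all of $\R^3$ just before almost every time.
By \eqref{E24}, the function
\[
f(t)=\int_{B_{R+1}}\big(|u|^4+|p|^2\big)dx
\]
is integrable on $J$.
Let $\tau\in(-1,0)$ be a Lebesgue point of $f$.
H\"older's inequality gives, uniformly for $|x|\le R$,
\[
Y(u;(x,\tau),\rho)\lesssim\Big(\rho^{-1}\int_{\tau-\rho^2}^{\tau}f\,dt\Big)^{3/4}=O(\rho^{3/4})
\qquad\text{as }\rho\to0.
\]
Fix $\rho<\sqrt{1+\tau}$ so small that the left side is less than $\zeta$ for all these $x$, and let $I=(\tau-\rho^2/4,\tau)$.
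By Lemma \ref{L21} and Step 2, each $\nabla^ju$ is bounded on $\R^3\times I$.

\item[\textbf{Step 4)}]
Let $D$ be the set in Lemma \ref{L23} with $a=R$ and this interval $I$.
The vorticity $\omega=\curl u$ satisfies
\[
(\partial_t-\Delta)\omega=(\omega\cdot\nabla)u-(u\cdot\nabla)\omega\qquad\text{in }D.
\]
Each $\nabla^ju$ is bounded in $D$.
Hence $\omega$ satisfies \eqref{E26}, and the equation shows that $\partial_t\omega$ and $\partial_t\nabla\omega$ are bounded as well.
By \eqref{E32} and Step 2, $\omega(x,0)=0$ for $x_1>R$.
Lemma \ref{L23} now gives $\omega=0$ in $\R^3\times I$.

For $t\in I$ the field $u(t)\in\wL$ has zero curl and zero divergence, so it is harmonic and therefore zero.
By continuity in time, $u(\tau)=0$.
This holds for almost every $\tau\in(-1,0)$.
Thus $u$ and $p=\Pi(u\otimes u)$ vanish in $\R^3\times(-1,0)$, contrary to \eqref{E32}.
Lemma \ref{L31} is proved.
\end{itemize}

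To deduce Theorem \ref{MR1}, take $\vep=\delta^4<1/4$.
Given $u$, $z_0$ and $r$ as in the theorem, put $\rho=\delta r$ and
\[
U(y,s)=\rho\,u(x_0+\rho y,\,t_0+\rho^2s).
\]
Since $2\rho^2<t_0$ and \eqref{E12} is scale invariant, Remark \ref{R21} shows that $U\in\cS_M$.
The hypothesis \eqref{E13} becomes
\[
\m\set{y\in B_{1/\delta}:|U(y,0)|>\delta^5}\le\vep r^3\rho^{-3}=\delta,
\]
which implies \eqref{E31} for $U$.
Hence
\begin{equation}
\label{E33}
Y(u;z_0,\rho)=Y(U;0,1)<\zeta.
\end{equation}
By Lemma \ref{L21}, $|u|\le C_0/\rho$ in $Q(z_0,\rho/2)$.
This cylinder contains $Q(z_0,\vep r)$, because $\vep r=\delta^3\rho$.
\qed

\section{Proof of Theorem \ref{MR2}}
\label{S4}

Let $(x_1,t_0),\dots,(x_n,t_0)$ be distinct singular points.
Choose $r\le\sqrt{t_0}$ so that the balls $B(x_i,r)$ are disjoint.
By Theorem \ref{MR1}, the condition \eqref{E13} fails in each of them.
We have $\norm{u(t_0)}_{3,w}\le M$ by Remark \ref{R22} and scaling, so
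\[
n\vep r^3\le\m\set{x\in\R^3:|u(x,t_0)|>\vep/r}\le M^3\vep^{-3}r^3.
\]
Therefore $n\le M^3\vep^{-4}$.
\qed

\begin{rem}
If $t_0<T$, the strict inequality \eqref{E33} persists when the cylinder is moved slightly forward in time.
So \eqref{E13} implies that $u$ is bounded in a full neighborhood of $z_0$, and Theorem \ref{MR2} also holds when singular points are defined by full neighborhoods.
\end{rem}

\appendix

\section{Proof of Lemma \ref{L23}}
\label{SA}

After a translation in $x_1$ we may assume that $a<0$.
We fix $t_*\in I$ and show that $w$ vanishes for all $t$ near $t_*$.
Below, $L\ge1$ is a parameter, $C$ denotes constants independent of $L$, and $(\cdot,\cdot)$ is the inner product of $L^2(\R^3)$.

\begin{itemize}
\item[\textbf{Step 1)}]
We choose the weight and the cut-off.
For $-1\le t\le0$ let
\[
\lambda=13+2K^2,\qquad\theta(t)=e^{\lambda t}-e^{-\lambda},\qquad\mu(t)=\lambda-4\theta(t).
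\]
Then $\theta(-1)=0$ and
\begin{equation}
\label{A1}
0\le\theta\le1,\qquad\theta'\ge\lambda\theta,\qquad\theta''-\mu\theta'=4\theta\theta'.
\end{equation}
Both $\theta$ and $\theta'$ are positive on $I$.
Taking a small multiple of a bump function, we obtain $\gamma\in C_c^\infty(I)$ with
\begin{equation}
\label{A2}
\gamma(t_*)>0,\qquad0\le\gamma\le\theta,\qquad|\gamma''-\mu\gamma'|\le4\theta\theta'.
\end{equation}
Define
\[
\psi(x)=2Lx_1-|x|^2,\qquad\phi(x,t)=\theta(t)\psi(x)+L^2\gamma(t)-t.
\]
At a point where $\phi>1$ we have $\theta\psi+L^2\gamma>0$.
This forces $x_1>0$ or $\gamma(t)>0$.
Since $\gamma\le\theta$, it also forces $\psi>-L^2$, and hence $|x|<3L$.

Take $\alpha\in C^\infty(\R)$ equal to $0$ on $(-\infty,a/2]$ and to $1$ on $[0,\infty)$.
Take $\beta\in C_c^\infty(I)$ equal to $1$ on the support of $\gamma$, and $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$.
Set
\[
W=\chi(x/L)\big(\alpha(x_1)+\beta(t)-\alpha(x_1)\beta(t)\big)w,\qquad v=e^\phi W,
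\]
with $W=0$ outside $D$.
Then $W$ and $\nabla W$ are bounded and Lipschitz on $\R^3\times[-1,0]$, uniformly in $L$, and they vanish for $|x|\ge4L$ and for $t=0$.
This justifies all the integrations by parts below.

On the open set $\set{\phi>1}$ we have $W=w$, so \eqref{E26} gives
\[
e^\phi|(\partial_t-\Delta)W|\le K\big(|v|+|\nabla v|+|\nabla\phi||v|\big).
\]
Elsewhere the left side is at most $C$, and it vanishes for $|x|\ge4L$.
Thus, for almost every $t$,
\begin{equation}
\label{A3}
\norm{e^\phi(\partial_t-\Delta)W}_{L^2}^2\le3K^2G+CL^3,
\end{equation}
where
\[
G(t)=\int\big(|v|^2+|\nabla v|^2+|\nabla\phi|^2|v|^2\big)dx.
\]

\item[\textbf{Step 2)}]
We derive an energy inequality for $v$.
Put
\[
V=\partial_t\phi+|\nabla\phi|^2,\qquad Av=2(\nabla\phi\cdot\nabla)v+(\Delta\phi)v,\qquad Sv=-\Delta v-Vv,
\]
so that $e^\phi(\partial_t-\Delta)W=(\partial_tv+Av)+Sv$.
Let
\[
E(t)=\int\big(|\nabla v|^2-V|v|^2\big)dx.
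\]
For any field $g$ we have $g\cdot Ag=\divv(|g|^2\nabla\phi)$.
Also $\partial_jAv=A\partial_jv-4\theta\,\partial_jv$, because $\partial_i\partial_j\phi=-2\theta\delta_{ij}$.
Hence
\begin{align*}
2(\partial_tv,Sv)&=E'+\int(\partial_tV)|v|^2dx,\\
2(Av,-Vv)&=2\int(\nabla\phi\cdot\nabla V)|v|^2dx,\\
2(Av,-\Delta v)&=2\sum_j(\partial_jAv,\partial_jv)=-8\theta\int|\nabla v|^2dx.
\end{align*}
The left sides add up to $2(\partial_tv+Av,Sv)$, which is at most $\frac12\norm{\partial_tv+Av+Sv}_{L^2}^2$.
Adding and subtracting $\mu E$ and using \eqref{A3}, we obtain
\begin{equation}
\label{A4}
E'-\mu E+(\mu-8\theta)\int|\nabla v|^2dx+\int Z|v|^2dx\le\tfrac32K^2G+CL^3,
\end{equation}
where $Z=\partial_tV+2\nabla\phi\cdot\nabla V-\mu V$.

\item[\textbf{Step 3)}]
We bound $Z$ from below.
Since $|\nabla\psi|^2=4L^2-4\psi$, we have
\[
V=\theta'\psi+\theta^2|\nabla\psi|^2+L^2\gamma'-1,\qquad\nabla V=(\theta'-4\theta^2)\nabla\psi.
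\]
Therefore
\[
Z=(\theta''-\mu\theta')\psi+(4\theta\theta'-8\theta^3-\mu\theta^2)|\nabla\psi|^2+(\gamma''-\mu\gamma')L^2+\mu.
\]
By \eqref{A1}, the first term equals $\theta\theta'(4L^2-|\nabla\psi|^2)$.
Using \eqref{A1}, \eqref{A2} and $\nabla\phi=\theta\nabla\psi$, we find
\begin{align*}
Z&=(4\theta\theta'+\gamma''-\mu\gamma')L^2+(3\theta\theta'-\lambda\theta^2-4\theta^3)|\nabla\psi|^2+\mu\\
&\ge(2\lambda-4)|\nabla\phi|^2+\lambda-4.
\end{align*}
Moreover $\mu-8\theta\ge\lambda-12=1+2K^2$.
So the last two terms on the left of \eqref{A4} add up to at least $(1+2K^2)G$, and
\begin{equation}
\label{A5}
E'-\mu E+G\le CL^3.
\end{equation}

\item[\textbf{Step 4)}]
We integrate in time and let $L\to\infty$.
Since $v(0)=0$, we have $E(0)=0$.
At $t=-1$ we have $\phi\equiv1$, and $|V|\le CL^2$ on $B_{4L}$, so $E(-1)\le CL^5$.
Multiply \eqref{A5} by $\exp(-\int_{-1}^t\mu)$, which lies between $e^{-\lambda}$ and $1$, and integrate over $(-1,0)$.
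The result is
\[
\int_{-1}^0\int L^{-5}e^{2\phi}|W|^2\,dx\,dt\le L^{-5}\int_{-1}^0G\,dt\le C.
\]
At any fixed point $(x,t)$ with $\gamma(t)>0$ we have $\phi=L^2\gamma(t)+O(L)$.
Thus $L^{-5}e^{2\phi}\to\infty$ there, while $W=w$ for all large $L$.
By Fatou's lemma and the continuity of $w$, we conclude that $w=0$ on $\R^3\times\set{\gamma>0}$.
\end{itemize}

Since $\gamma(t_*)>0$ and $t_*\in I$ was arbitrary, Lemma \ref{L23} follows.
\qed

\end{document}
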